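\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\T}{\mathop{\rm T}\nolimits}
\newcommand{\GA}{\mathop{\rm GA}\nolimits}
\newcommand{\GL}{\mathop{\rm GL}\nolimits}
\newcommand{\SL}{\mathop{\rm SL}\nolimits}
\newcommand{\Add}{\mathop{\rm Add}\nolimits}
\newcommand{\Aff}{\mathop{\rm Aff}\nolimits}
\newcommand{\Spec}{\mathop{\rm Spec}\nolimits}
\newcommand{\Kos}{\mathop{\rm Kos}\nolimits}
\newcommand{\on}{\ {\rm on}\ }
\newcommand{\bt}{{\bf t}}
\newcommand{\bw}{{\bf w}}
\newcommand{\ep}{\epsilon}
\newcommand{\oK}{\overline{K}_1}

\begin{document}

\title{Geometrically and differentially tame automorphisms in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
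\maketitle

\begin{abstract}
Edo and Kuroda proved that, in two variables over a domain of positive characteristic which is not a field, the tame, geometrically tame, differentially tame and full automorphism groups form a chain of non-normal subgroups. In every positive characteristic and every dimension $n\geq 3$, we construct a normal affine domain over which the same conclusion holds. This answers two of their questions. We also show that some restriction on the domain is necessary: over a principal ideal domain, the first two groups coincide for all $n\geq 3$.
\end{abstract}

\section{Introduction}

{\bf A. Three tame subgroups}\\

Let $p$ be a prime and $R$ a domain of characteristic $p$. We write $\GA_n(R)$ for the group of invertible polynomial maps in $x=(x_1,\ldots,x_n)$ over $R$, under composition of maps. It is anti-isomorphic to the automorphism group of the $R$-algebra $R[x]$, so the two groups have the same subgroups and normal subgroups. The {\it tame subgroup} $\T_n(R)$ is generated by the affine maps and by the {\it elementary} maps, which add to one variable a polynomial in the others. Elements outside $\T_n(R)$ are called {\it wild}.

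Edo and Kuroda~\cite{EK} enlarged $\T_n(R)$ in two ways. Let $\Add_n(R)$ consist of the automorphisms whose components are {\it additive}, that is, $R$-linear combinations of the monomials $x_i^{p^j}$. Let $\Aff^{\rm d}_n(R)$ consist of those whose Jacobian matrix $J\phi$ lies in $\GL_n(R)$. The {\it geometrically tame} and {\it differentially tame} subgroups are
$$
\T^{\rm g}_n(R):=\langle \Add_n(R),\T_n(R)\rangle,\qquad
\T^{\rm d}_n(R):=\langle \Aff^{\rm d}_n(R),\T_n(R)\rangle .
$$
We obtain a chain, functorial in $R$,
\begin{equation}\label{eq:chain}
\T_n(R)\stackrel{\rm a}{\subset}\T^{\rm g}_n(R)\stackrel{\rm b}{\subset}\T^{\rm d}_n(R)\stackrel{\rm c}{\subset}\GA_n(R).
\end{equation}

{\bf B. Earlier work}\\

Over a field $k$, we have $\Add_n(k)\subset\T_n(k)$ for all $n$ (\cite[Corollary 2.3]{Kvec}, see also \cite{TK}), so a is an equality. For other domains, the following is known in two variables. We write $H\ntriangleleft G$ when $H$ is a subgroup of $G$ which is not normal; in particular, $H\neq G$.

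\begin{theorem}[{\cite[Theorem 1.3]{EK}}]\label{thm:EK}
If $R$ is not a field, then
$\T_2(R)\ntriangleleft\T^{\rm g}_2(R)\ntriangleleft\T^{\rm d}_2(R)\ntriangleleft\GA_2(R)$.
\end{theorem}

Its proof uses the amalgamated product structure of $\GA_2$ over a field. For $n\geq3$ and $R$ not a field, all three inclusions are listed as undecided in \cite[Table 1]{EK}, and the following questions are left open.

\begin{problem}[{\cite[Problem 1.2 (1), (3)]{EK}}]\label{prob}\rm
Let $n\geq3$. Is b an equality when $R$ is not a field? Is c an equality?
\end{problem}

The closest later result we know is Kuroda's recent proof \cite{Knag} that Nagata's automorphism is wild over fields of characteristic $p\geq7$. It implies that b or c is strict when $n=3$ and $p\geq7$. It does not concern a, or $n\geq4$, or $p\leq5$. In the other direction, Berson, van den Essen and Wright~\cite{BEW} showed that two-variable automorphisms over a regular ring become tame after adding variables. So one cannot expect to extend Theorem~\ref{thm:EK} simply by adding variables to its examples.\\

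{\bf C. Main results}\\

Our first result extends the conclusion of Theorem~\ref{thm:EK} to all dimensions. It shows that both questions of Problem~\ref{prob} have a negative answer in general, for every $p$ and every $n\geq3$.

\begin{theorem}\label{thm:main}
Let $k$ be a finite field with at least three elements. For each $n\geq3$, there is a normal domain $R$, finitely generated over $k$, such that
$$
\T_n(R)\ntriangleleft\T^{\rm g}_n(R)\ntriangleleft\T^{\rm d}_n(R)\ntriangleleft\GA_n(R).
$$
There is also a single domain containing $k$ over which this holds for all $n\geq2$.
\end{theorem}

The first step of the chain has a simple witness over any ground field.

\begin{theorem}\label{thm:example}
Let $k$ be a field of characteristic $p$, let $q=p^e$ with $e\geq1$, and let $n\geq2$. Put
$$
P=k[v_1,\ldots,v_n,\xi_2,\ldots,\xi_n]/(v_1^q+\xi_2v_2^q+\cdots+\xi_nv_n^q)
$$
and $\ell(x)=x_1^q+\xi_2x_2^q+\cdots+\xi_nx_n^q$. Then
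$$
\phi=(x_1+v_1\ell(x),\ldots,x_n+v_n\ell(x))\in\Add_n(P)
$$
is wild, although $(\phi,x_{n+1})$ belongs to $\T_{n+1}(P)$.
\end{theorem}

For $n\geq3$, unlike $n=2$, it is not enough to assume that $R$ is not a field. This is our second main result, which extends the theorem on $\Add_n(k)$ quoted above.

\begin{theorem}\label{thm:pid}
If $R$ is a principal ideal domain of characteristic $p$, then $\T_n(R)=\T^{\rm g}_n(R)$ for all $n\geq3$.
\end{theorem}

We also deduce from \cite{Knag} that $\T^{\rm g}_3(R)\ntriangleleft\T^{\rm d}_3(R)$ for every domain of characteristic $p\geq7$ (Proposition~\ref{prop:three}). Table 1 sums up the situation. The rings of Theorem~\ref{thm:main} are singular, and the invariants we use vanish over regular rings. In particular, we do not decide whether wild automorphisms exist over a field when $n\geq4$.

\begin{center}
The inclusions (a, b, c) of (\ref{eq:chain}) for $n\geq3$

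\smallskip
\begin{tabular}{|c||c|c|}\hline
$R$ & $n=3$ and $p\geq7$ & other $n$ and $p$\\ \hline
field or principal ideal domain & $(=,\neq,\ ?)$ & $(=,\ ?,\ ?)$\\ \hline
ring of Theorem~\ref{thm:main} & \multicolumn{2}{c|}{$(\neq,\neq,\neq)$}\\ \hline
\end{tabular}

\smallskip
Table 1
\end{center}

{\bf D. Method}\\

Jacobian matrices cannot see the inclusions a and b. We use instead the unimodular vector $\phi(a)-\phi(b)$ attached to two distinct points $a,b\in k^n$. From the torsion of its Koszul complex we extract a quantity $\delta_\phi(a,b)$. It is constant when $\phi$ is tame, and $\sum_b\delta_\phi(a,b)$ is independent of $a$ when $\phi$ is geometrically tame.

Several ingredients are borrowed. Koszul torsion as an invariant of unimodular vectors, and its multiplicativity, are due to Suslin~\cite{Suslin}. Studying the failure of homotopy invariance through localization sequences is standard (see, e.g., \cite{Weibel}). The stable tameness in Theorem~\ref{thm:example} is Smith's trick~\cite{Smith}. The inclusion c is the easy one: the obstruction is the class of $J\phi$ in $K_1$, as suggested by the role of regularity in \cite{BEW}, and the quadric cone we use is a known source of nontrivial $SK_1$ \cite{Srinivas,Gubeladze}. The proof of Theorem~\ref{thm:pid} adapts the monic polynomial and dilation methods of Horrocks, Quillen and Suslin (see \cite{Lam}) to a noncommutative ring.

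Section~2 constructs the invariant. Section~3 contains the proofs of Theorems~\ref{thm:example} and~\ref{thm:main}, and Section~4 that of Theorem~\ref{thm:pid}. Section~5, the only one which relies on \cite{Knag}, treats three variables.

\section{An invariant of unimodular vectors}

{\bf A. Koszul torsion}\\

For a commutative ring $S$, put $\oK(S)=K_1(S)/\{[\pm1]\}$, written additively. A bounded acyclic complex of finite free $S$-modules with given bases has a {\it torsion} in $\oK(S)$ (see \cite{Milnor}). Torsion commutes with base change, is additive in short exact sequences with compatible bases, and vanishes on the cone of an identity map. A change of bases alters it by the alternating sum of the classes of the transition matrices.

Vectors are columns, $e_1,\ldots,e_n$ is the standard basis, and $\Kos(z)$ is the Koszul complex of $z\in S^n$ with its standard bases. If $z$ is {\it unimodular}, that is, if its entries generate the unit ideal, then $\Kos(z)$ is acyclic. We denote its torsion by $\omega(z)$, with the sign convention for which $\omega(c)=[c]$ when $n=1$. Note that $\omega(e_1)=0$.

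\begin{lemma}\label{lem:omega}
{\rm (i)} If $z$ is unimodular and $M\in\GL_n(S)$, then
$$
\omega(Mz)=\omega(z)+\lambda(M),\quad\text{where}\quad
\lambda(M):=\sum_{i=1}^n(-1)^{i-1}\bigl[\textstyle\bigwedge^i{}^tM\bigr].
$$
If $M$ is a product of elementary matrices, then $\lambda(M)=0$.

\noindent{\rm (ii)} If $(c,sy_2,\ldots,sy_n)$ is unimodular and $c\in1+sS$, then
$$
\omega(c,sy_2,\ldots,sy_n)=\omega(c,y_2,\ldots,y_n).
$$
\end{lemma}

\begin{proof}
(i) The maps $\bigwedge^i{}^tM$ form an isomorphism $\Kos(Mz)\to\Kos(z)$. If $M$ is elementary, they are unitriangular for a suitable order of the bases.

(ii) We first check that $\omega(z',sy)=\omega(z',s)+\omega(z',y)$ whenever $(z',sy)$ is unimodular. Let $L$ be the two-term complex given by the matrix
$\left(\begin{smallmatrix}s&1\\0&y\end{smallmatrix}\right)$.
It is an extension of $\Kos(y)$ by $\Kos(s)$. Elementary changes of bases turn it into $\Kos(1)\oplus\Kos(sy)$. Computing the torsion of $\Kos(z')\otimes L$ in these two ways gives the formula. By (i), it holds in every position.

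We can thus remove the factors $s$ one at a time. Each step produces an extra vector with first entry $c$ and another entry $s$. Such a vector is carried to $e_1$ by elementary matrices, so its torsion is zero.
\end{proof}

If $\phi$ is an automorphism, the entries of $\phi(a)-\phi(b)$ and those of $a-b$ generate the same ideal. Hence the following statement makes sense.

\begin{lemma}\label{lem:tame}
For each $\phi\in\T_n(S)$, there is $\kappa\in\oK(S)$ such that
$$
\omega(\phi(a)-\phi(b))=\omega(a-b)+\kappa
$$
for every $S$-algebra $S'$ and all $a,b\in S'^n$ with $a-b$ unimodular.
\end{lemma}

\begin{proof}
The property is stable under composition. For an affine map with linear part $M$, take $\kappa=\lambda(M)$. If $\phi$ adds to $x_l$ a polynomial $h$ in the other variables, then $h(a)-h(b)$ lies in the ideal generated by the $a_j-b_j$ with $j\neq l$. So $\phi(a)-\phi(b)$ is obtained from $a-b$ by elementary matrices, and we take $\kappa=0$.
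\end{proof}

{\bf B. Detecting the torsion}\\

Let $S$ be Noetherian, $Z\subset\Spec S$ a closed subset and $U$ its complement. We write $K_1(S\on Z)$ for $K_1$ of the category of perfect complexes which are acyclic on $U$. We need three standard facts.

\medskip
\noindent(K1) There is a natural exact sequence \cite[Theorems 5.1 and 7.4]{TT}
$$
K_2(U)\to K_1(S\on Z)\to K_1(S)\to K_1(U).
$$

\noindent(K2) If $U$ is regular, then $K_i(U)\to K_i(U\times\mathbb A^m)$ is an isomorphism for all $i,m\geq0$ \cite[\S7]{Quillen}.

\medskip
\noindent(K3) Let $E$ be perfect and acyclic on $U$. A quasi-isomorphism $\alpha:E\to E$ defines a class $[E,\alpha]\in K_1(S\on Z)$. This class is compatible with exact functors and with quasi-isomorphisms of pairs, and $[E,{\rm id}]=0$. If $E$ is a bounded complex of finite free modules with bases, the image of $[E,\alpha]$ in $\oK(S)$ is the torsion of the cone of $\alpha$ (cf.\ \cite{MT}).

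\medskip
Now fix a field $k$, integers $n,q\geq2$, and put $B=k[\ep]/(\ep^q)$. A {\it test datum} consists of a finitely generated $k$-algebra $P$, elements $v_2,\ldots,v_n\in P$ such that each $P[1/v_i]$ is smooth over $k$, and a $k$-algebra homomorphism
$$
\rho:P\to B[\bw]=B[w_2,\ldots,w_n]\quad\text{with}\quad\rho(v_i)=w_i\quad(2\leq i\leq n).
$$
For a smooth $k$-algebra $C$, we put $P_C=P\otimes_kC$ and $B_C=B\otimes_kC$. Let $\bt=(t_1,\ldots,t_m)$ be variables. We extend $\rho$ to $P_C[\bt]\to B_C[\bw,\bt]$.

\begin{proposition}\label{prop:chi}
Given a test datum, there are homomorphisms
$$
\chi:\oK(P_C[\bt])\to\{u\in B_C[\bt]^\times\mid u|_{\bt=0}=1\}
$$
with the following properties.

\noindent{\rm (i)} $\chi$ is trivial on the image of $K_1(P_C)$.

\noindent{\rm (ii)} $\chi$ commutes with $k$-algebra homomorphisms $C\to C'$, and with substitutions sending each $t_j$ to a variable or to $0$.

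\noindent{\rm (iii)} Let $(c,y_2,\ldots,y_n)$ be unimodular, with $c\in P_C[\bt]$, $c|_{\bt=0}=1$ and $y_i\in P_C$. If $\rho(y_i)=w_i-\eta_i$ with $\eta_i\in\ep B_C$ for all $i$, then
$$
\chi(\omega(c,y_2,\ldots,y_n))=\rho(c)|_{w_2=\eta_2,\ldots,w_n=\eta_n}.
$$
\end{proposition}

\begin{proof}
Call a closed subset $Z\subset\Spec P_C$ {\it admissible} if it contains $Z_0:=V(v_2,\ldots,v_n)$ and its inverse image in $\Spec B_C[\bw]$ is the set $V(\bw)$. The set $Z_0$ is admissible, and the complement of an admissible set is regular.

Setting $\bt=0$ is a split surjection on each term of the sequence (K1) for $P_C[\bt]$ and $Z\times\mathbb A^m$. Denote its kernel by a tilde. The kernels again form an exact sequence, whose outer terms vanish by (K2). Hence
\begin{equation}\label{eq:iso}
\widetilde K_1(P_C[\bt]\on Z)\longrightarrow\widetilde K_1(P_C[\bt])
\end{equation}
is an isomorphism.

Let $E$ be a bounded complex of finitely generated projective $B_C[\bw,\bt]$-modules, acyclic outside $V(\bw)$. Its terms are projective over $B_C[\bt]$. Its homology is killed by a power of $(\bw)$, so is finitely generated over $B_C[\bt]$. Thus $E$ is perfect over $B_C[\bt]$. Base change along $\rho$, restriction of scalars and the determinant therefore give
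\begin{equation}\label{eq:push}
K_1(P_C[\bt]\on Z)\to K_1(B_C[\bw,\bt]\on V(\bw))\to K_1(B_C[\bt])\to B_C[\bt]^\times .
\end{equation}
We define $\chi(\gamma)$ by applying to $\gamma-\gamma|_{\bt=0}$ the inverse of (\ref{eq:iso}) and then (\ref{eq:push}). Both maps are compatible with enlarging the support from $Z_0$ to $Z$, so $\chi$ does not depend on $Z$.

Property (i) is clear. For (ii), take $Z=Z_0$; restriction of scalars commutes with the base changes in question, since the terms of $E$ are flat over $B_C[\bt]$.

For (iii), put $y=(y_2,\ldots,y_n)$ and $Z=Z_0\cup V(y)$. This set is admissible because the $\eta_i$ are nilpotent. The cone of multiplication by $c$ on $\Kos(y)$ is the acyclic complex $\Kos(c,y)$. By (K3), the class $[\Kos(y),c]$ lies in the source of (\ref{eq:iso}) and maps to $\omega(c,y)$. After base change along $\rho$, the complex $\Kos(y)$ becomes a resolution of
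$$
B_C[\bw,\bt]/(w_2-\eta_2,\ldots,w_n-\eta_n)\simeq B_C[\bt].
$$
On this free module of rank one, $c$ acts by $\rho(c)|_{w_i=\eta_i}$.
\end{proof}

\section{Non-normal subgroups}

{\bf A. A family of automorphisms}\\

Let $k$, $q$, $n$, $P$ and $\ell$ be as in Theorem~\ref{thm:example}, and put $v=(v_1,\ldots,v_n)$. The equation of $P$ has degree one in $\xi_2$ with coprime coefficients, so $P$ is a domain, and remains so after extension of $k$. For $i\geq2$, inverting $v_i$ allows us to solve for $\xi_i$, so $P[1/v_i]$ is smooth. The locus $V(v_2,\ldots,v_n)$ has codimension $n-1$ in the hypersurface $\Spec P$. Hence $P$ is normal if $n\geq3$. We use the test datum
$$
\rho(v_1)=\ep,\qquad\rho(v_i)=w_i,\qquad\rho(\xi_i)=0\qquad(2\leq i\leq n).
$$
For $\phi\in\GA_n(P[t])$ and distinct $a,b\in k^n$, we define $\delta_\phi(a,b)\in B$ by
$$
\chi\bigl(\omega(\phi(a)-\phi(b))\bigr)\equiv1+\delta_\phi(a,b)\,t\pmod{t^2}.
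$$
Lemma~\ref{lem:tame} and Proposition~\ref{prop:chi} (i) show that
\begin{equation}\label{eq:const}
\delta_\phi\text{ is a constant function if }\phi\in\T_n(P[t]).
\end{equation}

Since $\ell(v)=0$, we have $\ell(x+sv)=\ell(x)$ for any $s$. So each $f\in P[\ell(x)]$ gives an automorphism
$$
\phi_f:=x+tf(x)v\in\GA_n(P[t]),
$$
with inverse $\phi_{-f}$. Its Jacobian matrix is the identity.

\begin{proposition}\label{prop:delta}
Let $h\in k[X_2,\ldots,X_n]$ be homogeneous of degree $d<q-1$, let $g\in k[X]$, and put $f=h(v_2,\ldots,v_n)\,g(\ell(x))$. Let $a,b\in k^n$ be distinct and put $z=a-b$. If $z_1\neq0$, then
\begin{equation}\label{eq:delta}
\delta_{\phi_f}(a,b)=\ep^{d+1}\,h(z_2,\ldots,z_n)\,\frac{g(a_1^q)-g(b_1^q)}{z_1^{d+1}} .
\end{equation}
If $z_1=0$, then $\delta_{\phi_f}(a,b)=0$.
\end{proposition}

\begin{proof}
More generally, let $C$ be a smooth $k$-algebra and take $a,b\in C^n$ with $z_1\in C^\times$. Put $\Delta=f(a)-f(b)$, so that $\phi_f(a)-\phi_f(b)=z+t\Delta v$. Divide the first entry by $z_1$, and then subtract $z_i$ times the new first entry from the $i$th, for $i\geq2$. This operation lies in $\GL_n(C)$, so it does not change $\chi(\omega(\cdot))$. It yields
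$$
(c,t\Delta y_2,\ldots,t\Delta y_n),\qquad c=1+t\Delta\frac{v_1}{z_1},\qquad y_i=v_i-\frac{z_i}{z_1}v_1 .
$$
By Lemma~\ref{lem:omega} (ii), the torsion of this vector is $\omega(c,y_2,\ldots,y_n)$. We have
$$
\rho(y_i)=w_i-\ep z_i/z_1,\qquad\rho(\Delta)=h(\bw)\bigl(g(a_1^q)-g(b_1^q)\bigr).
$$
By Proposition~\ref{prop:chi} (iii), the coefficient of $t$ in $\chi(\omega(\phi_f(a)-\phi_f(b)))$ is the right-hand side of (\ref{eq:delta}). Taking $C=k$ proves the first assertion.

Now let $a,b\in k^n$ be distinct with $z_1=0$. Take $C=k[u]$ and replace $a$ by $a+ue_1$. The difference of the two points is still unimodular, because some $z_i$ is nonzero. The coefficient of $t$ is now an element of $B[u]$. By Proposition~\ref{prop:chi} (ii), it equals $\delta_{\phi_f}(a,b)$ at $u=0$, and its image in $B[u,u^{-1}]$ is given by (\ref{eq:delta}). As $u^q$ divides $g((b_1+u)^q)-g(b_1^q)$, this element is divisible by $u^{q-d-1}$. Hence it vanishes at $u=0$.
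\end{proof}

In particular, $\alpha:=\phi_\ell$ satisfies
\begin{equation}\label{eq:alpha}
\delta_\alpha(a,b)=\ep\,(a_1-b_1)^{q-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The homomorphism $P\to P[t]$ given by $v_i\mapsto tv_i$ and $\xi_i\mapsto\xi_i$ carries $\phi$ to $\alpha$. By (\ref{eq:alpha}), we have $\delta_\alpha(e_1,0)=\ep$ and $\delta_\alpha(e_2,0)=0$. So $\alpha$ is wild by (\ref{eq:const}), and therefore $\phi$ is wild. The maps $\mu=(x+x_{n+1}v,x_{n+1})$ and $\nu=(x,x_{n+1}+\ell(x))$ are tame, and $\mu^{-1}\nu^{-1}\mu\nu=(\phi,x_{n+1})$.
\end{proof}

{\bf B. The inclusions a and b}\\

For the rest of this section, $n\geq3$ and $k$ is finite with $r\geq3$ elements. We put $N=1+(n-1)(r-1)$ and take for $q$ a power of $r$ with $q>N$. Define
$$
\beta:=\phi_f,\qquad\text{where}\quad f=(v_2\cdots v_n)^{r-1}\ell(x)^{r-1}.
$$
Let $R_0\subset P[t]$ be the $k$-algebra generated by the coefficients of $\alpha$ and $\beta$, and let $R_n$ be its normalization. Then $R_n$ is finitely generated over $k$, and $R_n\subset P[t]$ because $P[t]$ is normal. The inverses of $\alpha$ and $\beta$ are also defined over $R_n$, so
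$$
\alpha\in\Add_n(R_n),\qquad\beta\in\Aff^{\rm d}_n(R_n).
$$
Setting $t=0$ maps $R_0$ to $k$, and hence maps $R_n$ to elements of $P$ algebraic over $k$. As $P$ is a domain with a $k$-point, such elements lie in $k$. Thus
\begin{equation}\label{eq:aug}
R_n\subset k+tP[t].
\end{equation}

Write $\bar\phi=\phi|_{t=0}$, and let ${\cal G}$ be the group of those $\phi\in\GA_n(P[t])$ for which $\bar\phi\in\T_n(k)$.

\begin{lemma}\label{lem:cocycle}
For $\phi,\psi\in{\cal G}$ and distinct $a,b\in k^n$, we have
$$
\delta_{\phi\psi}(a,b)=\delta_\phi(\bar\psi(a),\bar\psi(b))+\delta_\psi(a,b).
$$
\end{lemma}

\begin{proof}
Let $\Phi=\phi|_{t=t_1}\circ\psi|_{t=t_2}$, and write
$$
\chi\bigl(\omega(\Phi(a)-\Phi(b))\bigr)\equiv1+c_1t_1+c_2t_2\pmod{(t_1,t_2)^2}.
$$
We apply Proposition~\ref{prop:chi} (ii) three times. Setting $t_1=t_2=t$ gives $c_1+c_2=\delta_{\phi\psi}(a,b)$. Setting $t_2=0$ gives $c_1=\delta_\phi(\bar\psi(a),\bar\psi(b))$. Setting $t_1=0$ gives $c_2=\delta_{\bar\phi\psi}(a,b)$. By Lemma~\ref{lem:tame} with $S=k$, composing with $\bar\phi$ changes $\omega$ only by a class from $K_1(k)$. Hence $c_2=\delta_\psi(a,b)$.
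\end{proof}

For $\phi\in{\cal G}$ and $a\in k^n$, we define
$$
D_\phi(a):=\sum_{b\in k^n\setminus\{a\}}\delta_\phi(a,b).
$$

\begin{lemma}\label{lem:D}
If $\phi\in\T^{\rm g}_n(R_n)$, then $\phi\in{\cal G}$ and $D_\phi$ is constant.
\end{lemma}

\begin{proof}
We have $\bar\phi\in\T^{\rm g}_n(k)=\T_n(k)$ by (\ref{eq:aug}), so $\phi\in{\cal G}$. Each $\bar\psi$ with $\psi\in{\cal G}$ permutes $k^n$. Thus Lemma~\ref{lem:cocycle} gives $D_{\phi\psi}=D_\phi\circ\bar\psi+D_\psi$, and it suffices to treat tame maps and additive maps. For tame maps, use (\ref{eq:const}). If $\phi$ is additive, then $\phi(a)-\phi(b)=\phi(a-b)$, so $D_\phi(a)=\sum_{z\neq0}\delta_\phi(z,0)$ for all $a$.
\end{proof}

\begin{proposition}\label{prop:ab}
We have $\T_n(R_n)\ntriangleleft\T^{\rm g}_n(R_n)\ntriangleleft\T^{\rm d}_n(R_n)$.
\end{proposition}

\begin{proof}
Let $\sigma$ exchange $x_1$ and $x_2$; then $\delta_\sigma=0$. If $\bar\phi={\rm id}$, Lemma~\ref{lem:cocycle} gives $\delta_{\phi^{-1}}=-\delta_\phi$ and
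\begin{equation}\label{eq:conj}
\delta_{\phi\sigma\phi^{-1}}(a,b)=\delta_\phi(\sigma(a),\sigma(b))-\delta_\phi(a,b).
\end{equation}
For $\phi=\alpha$, this function takes the value $\ep$ at $(e_2,0)$ and the value $0$ at $(e_1+e_2,0)$, by (\ref{eq:alpha}). So $\alpha\sigma\alpha^{-1}\notin\T_n(R_n)$ by (\ref{eq:const}). This proves the first assertion.

Next we compute $D_\beta$ from Proposition~\ref{prop:delta}, with $d=N-1$. In $k$ we have $a_1^q=a_1$, $b_1^q=b_1$ and $z_1^N=z_1$. Moreover $\sum_{z_i\in k}z_i^{r-1}=-1$. Hence
$$
D_\beta(a)=(-1)^{n-1}\ep^N\sum_{b_1\in k\setminus\{a_1\}}\frac{a_1^{r-1}-b_1^{r-1}}{a_1-b_1}.
$$
If $a_1\neq0$, only $b_1=0$ contributes, and the sum is $a_1^{r-2}$. If $a_1=0$, the sum is $\sum_{b_1\neq0}b_1^{-1}$, which is zero because $r\geq3$. So $D_\beta(a)=(-1)^{n-1}\ep^Na_1^{r-2}$ in both cases. By (\ref{eq:conj}),
$$
D_{\beta\sigma\beta^{-1}}(a)=(-1)^{n-1}\ep^N(a_2^{r-2}-a_1^{r-2}).
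$$
This vanishes at $a=0$ but not at $a=e_2$, since $N<q$. By Lemma~\ref{lem:D}, we conclude that $\beta\sigma\beta^{-1}\notin\T^{\rm g}_n(R_n)$.
\end{proof}

{\bf C. The inclusion c}\\

Let $Q=k[u_1,u_2,u_3]/(u_1^2-u_2u_3)\simeq k[X^2,XY,Y^2]$, and put
$$
M(t)=\begin{pmatrix}1+tu_1&-tu_3\\ tu_2&1-tu_1\end{pmatrix}\in\SL_2(Q[t]).
$$

\begin{proposition}\label{prop:c}
We have $\T^{\rm d}_n(Q)\ntriangleleft\GA_n(Q)$ for all $n\geq3$.
\end{proposition}

\begin{proof}
The ring $Q$ carries a test datum for vectors of length two, with $\ep^2=0$, $v_2=u_2$, and $\rho(u_1,u_2,u_3)=(\ep,w_2,0)$. Since ${}^tM(t)$ is conjugate to $M(t)^{-1}$, Lemma~\ref{lem:omega} gives
$$
-[M(t)]=\lambda(M(t))=\omega(1+tu_1,tu_2)=\omega(1+tu_1,u_2).
$$
The image of this class under $\chi$ is $1+t\ep\neq1$. Hence $[M(t)]$ does not come from $K_1(Q)$.

Let ${\cal C}$ be the set of $\phi\in\GA_n(Q)$ such that $[J\phi]\in K_1(Q[x])$ comes from $K_1(Q)$. The chain rule reads $[J(\phi\psi)]=\psi^*[J\phi]+[J\psi]$, so ${\cal C}$ is a subgroup. It contains $\Aff^{\rm d}_n(Q)$ and the elementary maps, and hence contains $\T^{\rm d}_n(Q)$.

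Let $\theta$ multiply the column $(x_1,x_2)$ by $M(x_3)$ and fix $x_3,\ldots,x_n$. Then $J\theta$ is block triangular and $[J\theta]=[M(x_3)]$. Let $\tau$ exchange $x_1$ and $x_3$, and suppose that $\psi:=\theta\tau\theta^{-1}$ lies in ${\cal C}$. From $\psi\theta=\theta\tau$, we see that $[M(x_1)]-[M(x_3)]$ comes from $K_1(Q)$. Setting $x_1=t$ and the other variables equal to $0$ gives a contradiction. Thus $\theta\tau\theta^{-1}\notin\T^{\rm d}_n(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a subring $S\subset R$ admits a retraction $R\to S$. By functoriality, an element of $\GA_n(S)$ lies in one of the groups (\ref{eq:chain}) over $R$ if and only if it lies in that group over $S$. So an inclusion of (\ref{eq:chain}) which is not normal over $S$ is not normal over $R$.

Put $R=R_n\otimes_kQ=R_n[X^2,XY,Y^2]$. This is a Veronese subring of the normal domain $R_n[X,Y]$, so it is a normal domain, and it is finitely generated over $k$. Both $R_n$ and $Q$ have $k$-points, by (\ref{eq:aug}) in the first case. Hence both are retracts of $R$, and Propositions~\ref{prop:ab} and~\ref{prop:c} give the first assertion.

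For the second, take $R=Q\otimes_k\bigotimes_{n\geq3}R_n$. Each factor remains a domain after extension of $k$, so $R$ is a domain. Each factor is a retract of $R$, which settles all $n\geq3$. Since $R$ is not a field, the case $n=2$ is Theorem~\ref{thm:EK}.
\end{proof}

\section{Additive automorphisms over a principal ideal domain}

In this section, $R$ is a principal ideal domain of characteristic $p$ with field of fractions $K$. We may assume that $R\neq K$.

For an $\mathbb F_p$-algebra $S$, let $S\{F\}$ be the ring of additive polynomials in one variable $X$, under composition. Here $F=X^p$, so $Fc=c^pF$ for $c\in S$. Degrees, constant terms and leading coefficients refer to expressions $\sum c_iF^i$. Put $\Lambda=R\{F\}$. Then $\Add_n(R)=\GL_n(\Lambda)$. Let $\Gamma_n(S)$ be the group generated by $\GL_n(S)$ and the elementary matrices $e_{ij}(h)$ with $h\in S\{F\}$. Since $\Gamma_n(R)\subset\T_n(R)$, it is enough to prove that $\GL_n(\Lambda)=\Gamma_n(R)$ for $n\geq3$.

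If $f\in S\{F\}$ is monic, every element of $S\{F\}$ can be written as $hf+f'$ with $\deg f'<\deg f$. When $S$ is a field, the Euclidean algorithm therefore gives $\GL_n(S\{F\})=\Gamma_n(S)$.\\

{\bf A. Unimodular columns}\\

We call $f=(f_1,\ldots,f_n)\in\Lambda^n$ {\it unimodular} if $\sum_i\Lambda f_i=\Lambda$. For a left ideal $I\subset\Lambda$, let $L_j(I)\subset R$ be the ideal of coefficients of $F^j$ in the elements of $I$ of degree at most $j$. If $c\in L_j(I)$, then $c^p\in L_{j+1}(I)$.

\begin{lemma}\label{lem:monic}
Let $n\geq3$. The $\Gamma_n(R)$-orbit of a unimodular column $f$ contains a column with a monic entry.
\end{lemma}

\begin{proof}
The constant terms of the $f_i$ generate $R$. Using $\GL_n(R)$, we may assume that $f_1$ has constant term $1$. Then $f_1$ is separable; let $W\subset\overline K$ be its finite group of roots. Let $\Sigma$ be the finite set of primes of $R$ dividing the leading coefficient of $f_1$. For each $\pi\in\Sigma$, extend the $\pi$-adic absolute value to $\overline K$.

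If $\pi\in\Sigma$, $w\in W$ and $|w|_\pi>1$, then unimodularity shows that $|f_i(w)|_\pi>1$ for some $i\geq2$. Choose integers $0=N_2,N_3,\ldots,N_n$ successively, so large that
$$
|f_i(w)|_\pi>1\ \Longrightarrow\ |f_i(w)|_\pi^{p^{N_i}}>|f_j(w)|_\pi^{p^{N_j}}\qquad(2\leq j<i)
$$
for all $\pi\in\Sigma$ and $w\in W$. In the sum $\sum_{i\geq2}f_i(w)^{p^{N_i}}$, the last term of absolute value greater than $1$ then dominates. After replacing $f_2$ by $\sum_{i\geq2}F^{N_i}f_i$, we thus have
\begin{equation}\label{eq:large}
|w|_\pi>1\ \Longrightarrow\ |f_2(w)|_\pi>1\qquad(\pi\in\Sigma,\ w\in W).
\end{equation}

Put $I=\Lambda f_1+\Lambda f_2$ and fix $\pi\in\Sigma$. We claim that $L_j(I)\not\subset\pi R$ for some $j$. Let $V\subset\overline K$ be the valuation ring of $|\cdot|=|\cdot|_\pi$, and let $W_0=W\cap V$. For a finite subgroup $H\subset V$, the polynomial $m_H=\prod_{y\in H}(X-y)$ is a monic element of $V\{F\}$, and $|m_H(y)|>1$ whenever $|y|>1$. Put
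$$
m=m_{W_0},\qquad g=m_{f_2(W_0)}\circ f_2,\qquad U=g(W).
$$
By (\ref{eq:large}), the kernel of $g$ on $W$ is $W_0$, and every nonzero $y\in U$ has $|y|>1$. So $m|_W$ factors through an additive map $U\to\overline K$. This map is the restriction of some $h\in\overline K\{F\}$. Indeed, restriction to $U$ is injective on elements of degree less than $\dim_{\mathbb F_p}U$, and the dimensions agree.

The additive polynomial
$$
c=X-X\prod_{0\neq y\in U}(1-X/y)
$$
is the identity on $U$, and all its coefficients have absolute value less than $1$. Hence $hc^i$ agrees with $h$ on $U$, and its coefficients tend to $0$ as $i\to\infty$. We may therefore assume that $h\in V\{F\}$.

Now $m-hg$ vanishes on $W$. Division by $f_1$ gives $m-hg=h'f_1$ with $h'\in\overline K\{F\}$. Since $f_1$ has constant term $1$, comparing coefficients in increasing degree shows that $h'\in V\{F\}$. Thus the monic element $m$ belongs to $V\{F\}f_1+V\{F\}f_2=V\otimes_RI$. As $V$ is flat over $R$, we get $L_j(I)V=V$ for $j=\deg m$. This proves the claim.

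For $\pi\notin\Sigma$, the element $f_1$ shows that $L_j(I)\not\subset\pi R$ for all $j\geq\deg f_1$. Since $\Sigma$ is finite, $L_j(I)=R$ for all large $j$. So $I$ contains a monic element of degree greater than $\deg f_3$, and we add it to $f_3$.
\end{proof}

\begin{lemma}\label{lem:trans}
For $n\geq3$, the group $\Gamma_n(R)$ acts transitively on the unimodular columns in $\Lambda^n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:monic}, we may assume that $f_1$ is monic, say of degree $d$. We use induction on $d$. If $d=0$, then $f$ is equivalent to $e_1$. Let $d\geq1$. By division, we may assume that $\deg f_i<d$ for $i\geq2$. The coefficients of $f_2,\ldots,f_n$ generate $R$, since $f_1$ has no left inverse modulo any prime of $R$. Applying the Smith normal form to their coefficient matrix, we can arrange by $\GL_{n-1}(R)$ that the coefficients of $f_2$ alone generate $R$.

Put $I=\Lambda f_1+\Lambda f_2$, and suppose that $L_{d-1}(I)\subset\pi R$ for a prime $\pi$. Among the $g\in I$ of degree less than $d$ which are nonzero modulo $\pi$, such as $f_2$, choose one whose reduction has the largest degree. Its coefficient $c$ of $F^{d-1}$ lies in $\pi R$. Then $Fg-c^pf_1\in I$ has degree less than $d$, and its reduction has larger degree than that of $g$. This is a contradiction.

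Hence $I$ contains a monic element of degree $d-1$. Adding a suitable $R$-multiple of it to $f_3$ makes $f_3$ monic of degree $d-1$.
\end{proof}

{\bf B. Matrices of size two}\\

\begin{lemma}\label{lem:two}
If $\phi\in\GL_2(\Lambda)$, then $1\oplus\phi\in\Gamma_3(R)$.
\end{lemma}

\begin{proof}
We may assume that the constant term of $\phi$ is the identity $I_2$. Let $S$ be $K$ or a residue field $R/\pi R$. Over $S$, we claim that $\phi$ is a product of matrices
\begin{equation}\label{eq:gen}
\gamma\,e_{12}(h)\,\gamma^{-1},\qquad\gamma\in\SL_2(R),\quad h\in S\{F\}F .
\end{equation}
Indeed, $\phi\in\Gamma_2(S)$, and moving all constant factors to the right gives such a product with $\gamma\in\GL_2(S)$. The group $\SL_2(R)$ is transitive on $\mathbb P^1(S)$, and upper triangular matrices normalize $e_{12}(S\{F\}F)$. So we can take $\gamma\in\SL_2(R)$.

Fix such a factorization over $K$. Choose a squarefree $s\neq0$ in $R$ such that every $h$ occurring has coefficients in $R[1/s]$. For each prime $\pi\mid s$, factor $\phi$ over $R/\pi R$ as in (\ref{eq:gen}), and lift each $h$ to an element of $\Lambda F$ which vanishes modulo $s/\pi$. The product of all the lifted matrices is an element $\psi\in\Gamma_2(R)$ congruent to $\phi$ modulo $s$. Replacing $\phi$ by $\psi^{-1}\phi$, we may assume that $\phi\equiv I_2$ modulo $s$. The matrix $\phi$ is still a product of matrices (\ref{eq:gen}) with $h\in R[1/s]\{F\}F$.

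We now use a form of Vaserstein's identity between $1+XY$ and $1+YX$. Let $\sim$ mean equality of double cosets of $\Gamma_3(R)$. For $a,b,c,d\in\Lambda$, row and column operations give
\begin{align*}
\begin{pmatrix}1+sa&sb&0\\c&d&0\\0&0&1\end{pmatrix}
&\sim\begin{pmatrix}1+sa&sb&0\\c&d&0\\a&b&1\end{pmatrix}
\sim\begin{pmatrix}1&0&-s\\c&d&0\\a&b&1\end{pmatrix}\\
&\sim\begin{pmatrix}1&0&0\\0&d&cs\\0&b&1+as\end{pmatrix}
\sim\begin{pmatrix}1+as&b&0\\cs&d&0\\0&0&1\end{pmatrix}.
\end{align*}
The effect is to conjugate the $2\times2$ block by ${\rm diag}(s,1)$. Apply this to $\phi$. The second row of the result is still congruent to $(0,1)$ modulo $s$, so we can likewise conjugate by ${\rm diag}(1,s)$. Hence $1\oplus\phi\sim1\oplus s^{-1}\phi s$.

We have $s^{-1}(cF^i)s=s^{p^i-1}cF^i$. So $s^{-1}\phi s$ again has constant term $I_2$ and is congruent to $I_2$ modulo $s$. By iteration, $1\oplus\phi\sim1\oplus s^{-j}\phi s^j$ for all $j\geq0$. Finally, $s^{-j}\phi s^j$ is the product of the matrices $\gamma\,e_{12}(s^{-j}hs^j)\,\gamma^{-1}$. Since each $h$ has constant term zero, these matrices lie in $\Gamma_2(R)$ for large $j$.
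\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pid}]
Let $\phi\in\GL_n(\Lambda)$ with $n\geq3$. Its first column is unimodular, so by Lemma~\ref{lem:trans} we may assume that it is $e_1$. Column operations then reduce $\phi$ to $1\oplus\phi'$ with $\phi'\in\GL_{n-1}(\Lambda)$. Repeating this, we reach $I_{n-2}\oplus\phi''$ with $\phi''\in\GL_2(\Lambda)$, which lies in $\Gamma_n(R)$ by Lemma~\ref{lem:two}.
\end{proof}

\section{The case of three variables}

We close with an application of Kuroda's preprint \cite{Knag}. Let $K$ be a field of characteristic $p\geq7$. Give $x_1,x_2,x_3$ positive real weights which are linearly independent over $\mathbb Q$, and let $\deg$ be the weighted degree. Theorem 1.6 of \cite{Knag}, with Definitions 1.3 and 1.4 there, implies the following. If $(f_1,f_2,f_3)\in\T_3(K)$ and $\sum\deg f_i>\sum\deg x_i$, then, after permuting the $f_i$, one of two conditions holds:

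\medskip
\noindent(1) $\deg(f_1-h)<\deg f_1$ for some $h\in K[f_2,f_3]$;

\noindent(2) $2\deg g=s\deg f_2$ for some $g\in f_1+Kf_3^2+Kf_3$ and some odd $s\geq3$.

\begin{proposition}\label{prop:three}
For every domain $R$ of characteristic $p\geq7$, fields included, we have $\T^{\rm g}_3(R)\ntriangleleft\T^{\rm d}_3(R)$.
\end{proposition}

\begin{proof}
Let $K$ be the field of fractions of $R$. Put $\Delta=x_3^px_1-x_2^p$ and
$$
\phi=(f_1,f_2,f_3)=(x_1+x_3^{p^2-p}\Delta^{p^2},\ x_2+x_3^p\Delta^p,\ x_3).
$$
Then $\Delta\circ\phi=\Delta$, so $\phi$ is invertible, and $J\phi$ is the identity. Choose the weights so that $\deg x_3^px_1>\deg x_2^p$. The leading monomials of $f_1,f_2,f_3$ are
$$
x_1^{p^2}x_3^{p^3+p^2-p},\qquad x_1^px_3^{p^2+p},\qquad x_3 .
$$
So the numbers $d_i=\deg f_i$ are pairwise linearly independent over $\mathbb Q$, and $d_1+pd_3=pd_2$. In particular, no $d_i$ is a combination of the other two with nonnegative integer coefficients.

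Any two of the leading monomials are algebraically independent. Hence the degree of a nonzero element of $K[f_j,f_l]$ is such a combination of $d_j$ and $d_l$, and this excludes (1). In (2), for any ordering, $\deg g$ would be one of the distinct numbers $\deg f_1$, $2\deg f_3$, $\deg f_3$. None is a rational multiple of $\deg f_2$, which excludes (2). Thus $\phi\notin\T_3(K)$.

For $\sigma=(x_1,2x_2,2x_3)$, we have $\Delta\circ\sigma=2\Delta$, whence $\sigma^{-1}\phi\sigma=\phi^2$. Therefore $\phi\sigma\phi^{-1}=\sigma\phi$ does not lie in $\T_3(K)$, which contains $\T^{\rm g}_3(R)$.
\end{proof}

\end{document}
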